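\documentclass[10pt]{article}

\usepackage{amsmath,amssymb}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{\bf A short proof that a shear flow with still free surface \\
carries no small steady waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Kozlov and Kuznetsov proved that there are no steady gravity waves of small
amplitude and bounded slope on a shear flow of finite depth whose free surface is at
rest. We give a short proof of their theorem, which uses the maximum principle and
Green's formula in one small disc. The slope of the wave profile does not enter the
argument, and so the restriction on it is removed.
\end{abstract}

\section{Introduction}

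This note concerns two-dimensional steady gravity waves with vorticity on water of
finite depth (see \cite{WS} for a survey). The horizontal shear flows that solve this
problem are classified in \cite{KK3}, and Stokes waves are shown in \cite{KK2} to
bifurcate from many of them, provided the velocity on the free surface is not zero.
Flows with still free surface behave differently. Under a one-sided bound on the
derivative of the vorticity distribution, Kozlov and Kuznetsov \cite{KK} proved that
no wave of small amplitude and bounded slope has the same total head as such a flow.
Their theorem requires neither periodicity nor decay, and it allows counter-currents
and stagnation points.

The proof in \cite{KK} combines a Rellich-type estimate of the normal derivative on a
Lipschitz boundary, elliptic regularity at the bottom, and a weighted energy estimate
for a reformulated problem, which is then converted into uniformly local norms. We
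know of no other proof. The later non-existence theorems of Kozlov, Kuznetsov and
Lokharu \cite{KKL} and of Lokharu \cite{L} allow any amplitude, but apply only to
unidirectional flows.

Our aim is to prove the theorem without any of these estimates. Let the wave profile
descend a distance $a$ below the still level. By the maximum principle, the stream
function differs from its surface value by $O(a^2)$ in a disc of radius $a/2$ about a
low point of the profile. Hence the integral of the speed along the profile near that
point is also $O(a^2)$. Bernoulli's equation makes this integral at least
$(a/2)^{3/2}$, and so $a$ cannot be small.

The idea of exploiting the square root in Bernoulli's equation comes from \cite{KK}.
Comparison of rotational waves with shear flows goes back to Keady and Norbury
\cite{KN}. Our last step adapts a non-degeneracy argument for the one-phase
free-boundary problem of Alt and Caffarelli \cite{AC}; the closest version is that of
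Jerison and Kamburov \cite[Proposition~3.2]{JK}. Changes of sign are handled as in
Kato's inequality \cite{Ka}. No result of these papers is assumed below.

\subsection{Statement of the problem}

As in \cite{KK}, the variables are scaled so that the rate of flow and the
acceleration due to gravity equal one. The water occupies the domain
$D = \{ x \in \RR ,\ 0 < y < \eta (x) \}$, where $\eta$ is a positive $C^1$-function
whose graph $\Gamma$ is the free surface. The vorticity distribution $\omega$ is a
given Lipschitz function on $\RR$. A solution with total head $r$ is a pair
$(\psi, \eta)$, with a bounded stream function $\psi \in C^2 (D) \cap C^1 (\bar D)$,
such that
\begin{align}
\nabla^2 \psi + \omega (\psi) &= 0 \quad \text{in } D, \label{eq:pde} \\
\psi &= 0 \quad \text{for } y = 0, \label{eq:bottom} \\
\psi &= 1 \quad \text{on } \Gamma, \label{eq:top} \\
|\nabla \psi|^2 + 2 y &= 3 r \quad \text{on } \Gamma. \label{eq:bern}
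\end{align}
The boundedness of $\psi$ is not listed as a separate hypothesis in \cite{KK}, but
the proof given there uses it (see the end of \S 2.1 of that paper), and it is
explicit in the later formulations \cite{KKL,KK5}. We show in \S 4 that the theorem
would be false without it.

\subsection{Assumptions and the result}

We make the two assumptions of \cite{KK}. The first is that
\begin{equation}
\text{problem \eqref{eq:pde}--\eqref{eq:bern} has a solution } (U (y), h)
\text{ with constant } h \text{ and } U' (h) = 0 . \label{eq:still}
\end{equation}
(In \cite{KK} its total head is also required to exceed the critical value; we do not
use this.) The second is that
\begin{equation}
\mu = \esssup_{\RR} \, \omega' < \kappa^2 , \quad \text{where } \kappa = \pi / h .
\label{eq:mu}
\end{equation}
The total head of $(U, h)$ is $r = 2h/3$. For any solution with this head, Bernoulli's
equation \eqref{eq:bern} reads
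\begin{equation}
|\nabla \psi|^2 = 2 \, (h - y) \quad \text{on } \Gamma , \label{eq:speed}
\end{equation}
and in particular $\eta \leq h$.

\medskip

\noindent {\bf Theorem 1.} {\it Under assumptions \eqref{eq:still} and \eqref{eq:mu},
there is $\varepsilon > 0$, depending only on $\mu$ and $h$, such that $(U, h)$ is
the only solution of problem \eqref{eq:pde}--\eqref{eq:bern} with $r = 2h/3$ and}
\[ h - \eta (x) < \varepsilon \quad \text{\it for all } x \in \RR . \]

This contains Theorem~1 of \cite{KK}, where it is also assumed that
$|\eta_x| \leq B$, and $\varepsilon$ may depend on $B$.

\section{Auxiliary assertions}

In this section and the next, $(\psi, \eta)$ is a solution with $r = 2h/3$,
\[ a = \sup_{x \in \RR} \, [ h - \eta (x) ] \geq 0 , \]
and $C$ denotes positive constants that depend only on $\mu$ and $h$.

The first lemma is a case of Sturm's comparison. Its only purpose is to make the
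constants depend on $\omega$ through $\mu$ and $h$ alone; otherwise Taylor's formula
would suffice.

\medskip

\noindent {\bf Lemma 1.} {\it We have $0 < \omega (1) \leq \kappa^2$ and
$0 \leq 1 - U (y) \leq \kappa^2 (h - y)^2 / 2$ for $h/2 \leq y \leq h$.}

\medskip

\noindent {\it Proof.} If $\omega (1) = 0$, then uniqueness for the Cauchy problem at
$y = h$ gives $U \equiv 1$, contrary to $U (0) = 0$. We may therefore put
$p (t) = U' (h - t) / \omega (1)$, so that $p (0) = 0$ and $p' (0) = 1$. On any
interval $(0, T) \subset (0, h)$ where $p > 0$, we have
$p'' = - \omega' (U (h - t)) \, p \geq - \kappa^2 p$ almost everywhere, whence
\[ ( p' \sin \kappa t - \kappa p \cos \kappa t )' = ( p'' + \kappa^2 p ) \sin \kappa t
\geq 0 . \]
Thus $p (t) / \sin \kappa t$ does not decrease on $(0, T)$. It follows that $p$ has no
first zero in $(0, h)$, and we can take $T = h$. Since
$\int_0^h U' (h - s) \, \D s = 1$, we conclude that $\omega (1) > 0$ and
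\[ 1 \geq \frac{U' (h - t)}{\sin \kappa t} \int_{h/2}^h \sin \kappa s \, \D s
= \frac{U' (h - t)}{\kappa \sin \kappa t} \quad \text{for } 0 < t \leq h/2 . \]
So $0 < U' (h - t) \leq \kappa^2 t$ for these $t$. Dividing by $t$ and letting
$t \to 0$ gives the first assertion, and integrating gives the second.
\hfill $\square$

\medskip

The second lemma is the maximum principle with the usual Phragm\'en--Lindel\"of
weight (cf.\ \cite[ch.~2]{PW}).

\medskip

\noindent {\bf Lemma 2.} {\it If $a \leq h/2$, then $|\psi - U| \leq C a^2$ in $D$.}

\medskip

\noindent {\it Proof.} By \eqref{eq:mu}, we can fix $k \in (0, \kappa)$ and
$\delta > 0$, depending only on $\mu$ and $h$, with $k^2 - \delta^2 > \mu$. Given
$x_0 \in \RR$, put
\[ \phi = \psi - U , \qquad g = \cosh \delta (x - x_0) \, \cos k (y - h/2) . \]
Then $g \geq \cos (kh/2) > 0$ on $\bar D$. The ratio $|\phi| / g$ tends to zero as
$|x| \to \infty$, and so it attains its maximum $m$ on $\bar D$.

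Suppose that $m > 0$ and $\pm \phi = m g$ at an inner point. Then $\pm \phi - m g$ has
a maximum there, although at this point
\[ \nabla^2 ( \pm \phi - m g ) = \mp [ \omega (\psi) - \omega (U) ] + (k^2 - \delta^2)
\, m g \geq ( k^2 - \delta^2 - \mu ) \, m g > 0 . \]
Hence $m$ is attained on $\partial D$. On the bottom $\phi = 0$, and on $\Gamma$ we
have $|\phi| = 1 - U (\eta) \leq \kappa^2 a^2 / 2$ by Lemma~1. As $g (x_0, y) \leq 1$,
we obtain
\begin{equation}
|\phi (x_0, y)| \leq m \leq \frac{\kappa^2 a^2}{2 \cos (kh/2)} \, , \label{eq:phi}
\end{equation}
and $x_0$ is arbitrary. \hfill $\square$

\section{Proof of Theorem 1}

If $a = 0$, then $\eta \equiv h$, and $\psi = U$ by Lemma~2. Suppose that
$0 < a \leq h/3$. Choose a point of $\Gamma$ at which $h - y > 3a/4$, and let $K$ be
the open disc of radius $a/2$ about it. Then $a/4 < h - y < 3a/2 \leq h/2$ in $K$.
Define a continuous function on $K$ by
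\[ u = |1 - \psi| \ \text{ in } K \cap D , \qquad u = 0 \ \text{ in } K \setminus D . \]
The two lemmas and \eqref{eq:speed} give
\begin{equation}
0 \leq u \leq C a^2 \ \text{ in } K , \qquad |\nabla \psi| \geq (a/2)^{1/2}
\ \text{ on } K \cap \Gamma . \label{eq:two}
\end{equation}

Where $u > 0$, equation \eqref{eq:pde}, assumption \eqref{eq:mu} and Lemma~1 yield
\[ \nabla^2 u = \sgn (1 - \psi) \, \omega (\psi) \geq - \omega (1) - \mu u \geq - M \]
with a constant $M = M (\mu, h) > 0$. Therefore $u + M (x^2 + y^2) / 4$ is subharmonic
where $u > 0$. At the zeros of $u$, each of its two terms satisfies the sub-mean value
inequality. Hence it is subharmonic throughout $K$, and so the distribution
$\nu = \nabla^2 u + M$ is a non-negative measure.

Near any point of $K \cap \Gamma$, the function $1 - \psi$ has one sign in $D$,
because $\nabla \psi \neq 0$ there. Thus $u$ is $C^1$ up to $\Gamma$ from below, has
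bounded Laplacian on that side, and its derivative along the normal pointing into $D$
is $|\nabla \psi|$. By Green's formula, the restriction of $\nu$ to $\Gamma$ is
$|\nabla \psi| \, \D s$, where $s$ is the arc length.

Now take $\chi \in C_0^\infty (K)$ with $0 \leq \chi \leq 1$ and
$|\nabla^2 \chi| \leq C a^{-2}$, equal to one on the concentric disc of radius $a/4$.
The curve $\Gamma$ passes through the centre of this disc and leaves it in both
directions, so its length inside is at least $a/2$. By \eqref{eq:two},
\begin{equation}
\Big( \frac a2 \Big)^{3/2} \leq \int_\Gamma \chi \, |\nabla \psi| \, \D s
\leq \int_K \chi \, \D \nu
= \int_K \big( u \, \nabla^2 \chi + M \chi \big) \, \D x \, \D y \leq C_0 \, a^2 ,
\label{eq:final}
\end{equation}
where $C_0 = C_0 (\mu, h)$. Hence $a \geq 1 / (8 C_0^2)$, and the theorem holds with
$\varepsilon = \min \{ h/3 , \, 1 / (9 C_0^2) \}$. \hfill $\square$

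\section{Discussion}

The only geometric fact about the profile used in \eqref{eq:final} is a lower bound
for its length, which is why no bound for the slope is needed. We close by showing
that neither the smallness of the amplitude nor the boundedness of $\psi$ can be
dropped as well. The proof of Theorem~1 does not depend on this section.

\medskip

First, we consider the size of $\varepsilon$. Put $\gamma = \cos (kh/2)$. By
\eqref{eq:phi} and Lemma~1, we have $u \leq 2 \kappa^2 a^2 / \gamma$ in \S 3, and we
can take $M = 4 \kappa^2 / \gamma$. So the theorem holds with
\[ \varepsilon = \min \{ h/3 , \ c \, \gamma^2 h^4 \} , \]
where $c > 0$ is an absolute constant. For the constant vorticity
$\omega \equiv 2 / h^2$ we may take $k = \kappa / 2$, and this value of $\varepsilon$
is then optimal up to an absolute factor. Indeed, the shear flow of depth
$d \in (0, h)$ has the surface velocity $1/d - d/h^2$, and so it satisfies
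\eqref{eq:speed} when
\[ h - d = 2 h^4 d^2 / (h + d)^2 . \]
This equation has a root in $(0, h)$, and for it $h - d < \min \{ h , h^4 / 2 \}$.

\medskip

Second, we consider the growth of $\psi$. The proof of Lemma~2 only needs
$\psi = o (\E^{\delta |x|})$ as $|x| \to \infty$. Some restriction of this kind is
necessary, even when the slope is small.

\medskip

\noindent {\bf Proposition 1.} {\it Let $\omega \equiv 2$, so that \eqref{eq:still}
and \eqref{eq:mu} hold with $h = 1$ and $U = 2y - y^2$. If $\psi$ and $\nabla \psi$
are only required to be continuous on $\bar D$, then for all $\varepsilon, B > 0$
there is a pair $(\psi, \eta)$ satisfying \eqref{eq:pde}--\eqref{eq:bern} with
$r = 2/3$, $0 < 1 - \eta < \varepsilon$ and $|\eta_x| \leq B$.}

\medskip

\noindent {\it Proof.} For small $\sigma > 0$ put $d = 1 - \sigma^2 / 2$ and
$\Psi (y) = 1 + \sigma (y - d) - (y - d)^2$. The pair $(\Psi, d)$ satisfies
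\eqref{eq:pde}, \eqref{eq:top} and \eqref{eq:bern}. We correct its value on the bottom
by means of the harmonic functions
\[ H_j (x, y) = \operatorname{Re} \, \erfc \Big( j \cosh \frac{\pi (x + \I y - \I)}{2}
\Big) , \quad j = 1, 2, \dots . \]
They are even in $x$ and in $y - 1$. They equal one for $y = 0$, where the argument of
$\erfc$ is imaginary. Since $|\erfc z| \leq |\E^{-z^2}|$ for
$\operatorname{Re} z \geq 0$, we have $|H_j| \leq \exp ( - \frac14 j^2 \cosh \pi x )$
for $|y - 1| \leq 1/3$. Hence, on the strip $|y - 1| \leq 1/4$, the product of any
derivative of $H_j$ with any weight $\E^{N |x|}$ is bounded and tends to zero
uniformly as $j \to \infty$. The harmonic function $G = \partial_x^2 H_1$ vanishes for
$y = 0$. On the same strip, its Fourier transform in $x$ is
$A (\xi) \cosh \xi (y - 1)$, where $A \not\equiv 0$ is entire.

Let $\Lambda$ be the Fourier multiplier with symbol $\xi \coth \xi d$. For small
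$\sigma$, the function $\sigma^{-1} - 2 - \sigma \xi \coth \xi d$ has exactly two real
zeros $\pm \xi_0$, both simple. As $\xi_0$ is continuous in $\sigma$ and tends to
infinity when $\sigma \to 0$, we can fix an arbitrarily small $\sigma$ with
$A (\xi_0) \neq 0$. Fix also $\beta > 0$ such that this function has no poles and no
other zeros for $|\operatorname{Im} \xi| \leq \beta$. Let $X^q$ be the space of real
even functions $f$ with $f (s) \cosh \beta s \in W^{q,2} (\RR)$. By the Paley--Wiener
theorem, $\sigma^{-1} - 2 - \sigma \Lambda$ maps $X^2$ bijectively onto
$\{ f \in X^1 : \hat f (\xi_0) = 0 \}$. The Fourier transform of
$b = (G_y - \Lambda G) |_{y = d}$ is $- A (\xi) \, \xi \cosh \xi / \sinh \xi d$, which
is not zero at $\xi_0$. Therefore
\[ L (f, \lambda) = ( \sigma^{-1} - 2 - \sigma \Lambda ) f + \lambda b \]
is an isomorphism of $X^2 \times \RR$ onto $X^1$.

For small $f \in X^2$, let $Z (s + \I t)$ be the holomorphic function on $0 < t < d$
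with $Z (0) = 0$ whose imaginary part is bounded, vanishes for $t = 0$ and equals
$d + f$ for $t = d$. Then
\[ Z (s + \I d) = s + \int_0^s \Lambda f + \I \, [ d + f (s) ] , \]
and $Z' - 1$ is continuous and uniformly small on the closed strip. So $Z$ maps the
strip conformally onto the domain $D$ below a $C^1$ graph $y = \eta (x)$, with
$|\eta - d| + |\eta_x| = O ( \| f \|_{X^2} )$. Put
\[ P = \Psi - \Psi (0) H_j + \lambda G , \qquad \psi = P + w \circ Z^{-1} , \]
where $w$ is the bounded harmonic function on the strip that vanishes for $t = 0$ and
equals $1 - P \circ Z \in X^2$ for $t = d$. Then $\nabla \psi$ is continuous on
$\bar D$ and \eqref{eq:pde}--\eqref{eq:top} hold. Condition \eqref{eq:bern} holds if
$\partial_t (\psi \circ Z) = |Z'| \sqrt{\sigma^2 - 2 f}$ for $t = d$, that is, if
\[ F_j (f, \lambda) := \Lambda (1 - P) + (1 + \Lambda f) P_y - f' P_x
- | 1 + \Lambda f + \I f' | \sqrt{\sigma^2 - 2 f} = 0 , \]
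where $P$, $P_x$ and $P_y$ are evaluated at $Z (s + \I d)$.

The spaces $X^1$ and $X^2$ are Banach algebras. Together with the estimates for $H_j$,
this shows that the $F_j$ are $C^1$ maps from a fixed ball about the origin of
$X^2 \times \RR$ into $X^1$. They converge in the $C^1$ norm to the map $F_\infty$
obtained by omitting the term $\Psi (0) H_j$. Direct calculation gives
$F_\infty (0, 0) = 0$ and $F_\infty' (0, 0) = L$. Thus, for every sufficiently small
closed ball about the origin and all large $j$, the map $\mathrm{id} - L^{-1} F_j$ is
a contraction of this ball into itself. Its fixed point gives the required pair,
provided $\sigma$ and then the ball are chosen small enough. \hfill $\square$

\end{document}
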